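\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim~\theclaim]}{\end{proof}}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}

\title{Ramsey numbers of cycles and paths in set-colored hypergraphs
up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of a complete $q$-uniform hypergraph $s$ of $r$ colors, and
let $R_q(H;r,s,t)$ be the least order that forces a copy of $H$ with $t$
colors present on all its edges. For triples, Cao and Wang showed that
linear paths, linear cycles, tight paths, and tight cycles of length
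divisible by three have Ramsey numbers of the form $cn+o(n)$, where $n$ is
the number of edges. We replace the error by $O(1)$, which is best possible,
prove that the coefficients are rational, and treat the remaining lengths of
tight cycles. The result holds in every uniformity $q\ge3$ for paths and
cycles whose consecutive edges share one or two vertices. In each case the
blow-ups of one finite template are extremal up to a bounded number of
vertices. This includes ordinary Ramsey numbers with any fixed number of
colors.
\end{abstract}

\section{Introduction}

Haxell et al.~\cite{H1,H2} found the two-color Ramsey numbers of long linear
and tight cycles of triples asymptotically. In the linear case Omidi and
Shahsiah~\cite{OS} later found the exact values. Fix $q\ge3$ and
$\ell\in\{1,2\}$. The path $P_n^\ell$ has $n$ edges, each consisting of $q$
consecutive vertices in a linear order, and consecutive edges share $\ell$
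vertices. The cycle $C_n^\ell$ is defined in the same way on $n(q-\ell)$
cyclically ordered vertices. They are \emph{linear} if $\ell=1$ and
\emph{tight} if $(q,\ell)=(3,2)$. Length always means number of edges.

Set-colorings were studied by Conlon et al.~\cite{CFHMSV}, and with several
common colors by Chen et al.~\cite{CDFHJW}. Fix $r\ge s\ge t\ge1$ and give
every $q$-subset of an $N$-set a \emph{label} in $\binom{[r]}s$. For
$T\in\binom{[r]}t$, the \emph{support} $H_T$ consists of the edges whose
labels contain $T$. The number $R_q(H;r,s,t)$ is the least $N$ for which some
support must contain $H$. Ordinary colorings have $s=t=1$.

Cao and Wang~\cite[Theorem~2]{CW} proved that for $q=3$ the Ramsey numbers of
$P_n^1$ and $C_n^1$ are $\gamma n+o(n)$. They proved that those of $P_n^2$,
and of $C_n^2$ with $3\mid n$, are $\tau n+o(n)$. Their constants are limits
of optimization problems of growing size. Is each limit attained by a finite
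construction, and how far from optimal is that construction? We show that it
is attained and that the construction loses only a bounded number of
vertices. For disjoint copies of a fixed graph, results of this precision
were obtained by Burr, Erd\H os and Spencer~\cite{BES} for two colors, and by
Freschi, Martin and Treglown~\cite{FMT} for three colors and in some further
cases. Liu, Turevskii, Wang and Yan~\cite{LTWY} described the leading
coefficient of that problem by finite templates.

A \emph{template} $F$ is a finite set of \emph{types} with a label on every
multiset of $q$ types. A \emph{mass vector} is a vector
$x\in\mathbb R_{\ge0}^F$, and $|x|$ is its sum. For integer $x$, the
\emph{blow-up with sizes $x$} has $x_b$ vertices of type $b$, and every
$q$-set gets the label of its multiset of types.

A \emph{junction} is an ordered $\ell$-tuple. A \emph{state} $(T,I,i)$
consists of $T\in\binom{[r]}t$, a junction $I$ and a \emph{phase}
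$i\in\mathbb Z_6$. Let $e$ be an ordered $q$-tuple of types whose label
contains $T$, with first $\ell$ entries $I$ and last $\ell$ entries $I'$. For
each $i$ it gives an \emph{arc} from $(T,I,i)$ to $(T,I',i+1)$. A
\emph{component} is a weak component of this digraph that contains an arc.
It is \emph{$a$-good} if adding $a$ to all phases maps it to itself.

A unit of weight on an arc puts \emph{load} $\omega_i$ on its $i$th entry. In
the tight case $\omega_i=1/3$. Otherwise $\omega_i=1/2$ in the first and last
$\ell$ positions, and $\omega_i=1$ elsewhere. For a union $K$ of components,
its \emph{value} $\nu(K,x)$ is the largest total nonnegative weight on its
arcs that puts load at most $x_b$ on each type $b$. For $q=3$ these are,
up to scaling, the packing problems of~\cite{CW}. Put
\[
 \theta_a=\inf_{F,\ |x|=1}\ \max_{K\text{ an $a$-good component}}\nu(K,x).
\]
Let $\Delta=3$ if $(q,\ell)=(3,2)$, let $\Delta=2$ if $(q,\ell)=(4,2)$, and
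let $\Delta=1$ otherwise.

\begin{theorem}\label{thm:template}
For each $a\in\mathbb Z_6$ the number $\theta_a$ is positive and rational,
and the infimum is attained by a finite template with rational masses. We
have $\theta_a=\theta_0$ if $\Delta\mid a$, and $\theta_a=\theta_1$
otherwise.
\end{theorem}

The second theorem is the main result. For $q=3$ it sharpens all four
formulas of Cao and Wang and adds the tight cycles with $3\nmid n$.

\begin{theorem}\label{thm:main}
Fix $q\ge3$, $\ell\in\{1,2\}$ and $r\ge s\ge t\ge1$. With the rational
numbers $\gamma=1/\theta_0$ and $\gamma'=1/\theta_1$, as $n\to\infty$,
\[
 R_q(P_n^\ell;r,s,t)=\gamma n+O(1),\qquad
 R_q(C_n^\ell;r,s,t)=
 \begin{cases}\gamma n+O(1)&\text{if }\Delta\mid n,\\
 \gamma'n+O(1)&\text{otherwise.}\end{cases}
\]
\end{theorem}

The reduction to packings in components goes back to \L uczak~\cite{L}. To
avoid losing $o(n)$ vertices we cover the leftover repeatedly, at smaller and
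smaller scales, while narrowing down the component that will contain the
cycle. We use absorption, as introduced in~\cite{EGP,RRS}. The idea of
stopping an iterated absorption by a Ramsey argument across its stages is
from Bustamante, Corsten, Frankl, Pokrovskiy and Skokan~\cite{BCFPS}. The
proof gives no explicit bound on the $O(1)$ terms. We do not show that they
are eventually periodic, and we do not treat overlaps $\ell\ge3$.

The following example shows that the order of the error is best possible.

\begin{example}
Let $q=3$, $\ell=1$ and $(r,s,t)=(2,1,1)$. Take types $b,b'$ of masses
$1/5,4/5$. Color a multiset red if it contains $b$, and blue otherwise. A red
arc puts load at least $1/2$ on $b$, and a blue arc puts load $2$ on $b'$. So
all values are at most $2/5$. By~\cite{OS} the Ramsey numbers of the path and
the cycle are $\lfloor(5n+1)/2\rfloor$ and $\lfloor(5n-1)/2\rfloor$. Hence
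this template is extremal, and $O(1)$ cannot be replaced by $o(1)$.
\end{example}

\section{The proof of Theorem~\ref{thm:template}}

Fix $a$, write $\theta=\theta_a$, and say \emph{good} for $a$-good. Put
$k=12\binom rt$. A junction occurs in at most $k/2$ components.

Every arc $e$ lies on a closed walk of six arcs, its \emph{hexagon}. In the
tight case we rotate $e$. Otherwise we write $e=(I,Q,I')$ and alternate it
with $(I',Q,I)$. Thus components are strongly connected. The hexagon uses the
$i$th entry of $e$ exactly $6\omega_i$ times. So if $x$ is rational, a
suitable multiple $x'$ of $x$ has a blow-up containing disjoint six-edge
cycles over $K$ of total length $\nu(K,x')$. We then say that $x'$
\emph{realizes} $K$. By linear programming duality, $\nu(K,x)$ is the minimum
of $w\cdot x$ over the \emph{covers} of $K$. These are the maps
$w:F\to[0,3]$ with $\sum_i\omega_iw(e_i)\ge1$ on every arc $e$ of $K$.

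If phases are ignored, the walks just described close after three steps in
the tight case and after two otherwise. For $\ell=1$, three entries of $e$
also give a closed walk of length three. For $\ell=2$ and $q\ge5$, the
positions $12,34,51,23,45$ give one of length five. Hence every component is
$\Delta$-good, which proves the last assertion of the theorem.

To see that $\theta>0$, let $|x|=1$ and choose types independently with
distribution $x$. By Ramsey's theorem, $4q$ such types span a single label
with probability at least some $c=c(q,r,s)>0$. The first $q$ of them then
give an arc whose initial junction lies on closed walks of lengths three and
four, so its component is good. Let $\phi(K)$ be the probability that a random
junction occurs in $K$, and suppose that $\nu(K,x)\le\eps$. Every arc of $K$
has an entry of weight at least $1/q$ in an optimal cover, and such types
have mass at most $q\eps$. For each position of an arc, its hexagon has a
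junction avoiding that position. So a random $q$-tuple gives an arc of $K$
with probability at most $q^2\eps\phi(K)$. Summing over $K$ gives
$\theta\ge c/(kq^2)$.

We shall shrink a template by sampling while preserving some averages exactly.

\begin{claim}\label{cl:balance}
For $0<\eta<1$ there is $A$ with the following property. Let $f$ be a bounded
measurable map from a probability space to $\mathbb R^d$, and let
$z_1,\dots,z_M$ be independent samples, where $M\ge Ad$. With probability at
least $3/4$ there are $x_i\in[0,1/M]$ with sum $1-\eta$, and a point $y$ in
the convex hull of the essential range of $f$, such that
$\sum_ix_if(z_i)+\eta y=\mathbb Ef$.
\end{claim}
\begin{claimproof}
Half-spaces in $\mathbb R^d$ have VC-dimension $d+1$. By the
Vapnik--Chervonenkis inequality~\cite{VC}, for large $A$ the following holds
with probability at least $3/4$: the empirical probability of every
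half-space is within $\eta$ of its true probability. The possible left-hand
sides form a compact convex set. If it misses $\mathbb Ef$, some linear
functional $h$ is smaller than $h(\mathbb Ef)$ on all of it. Remove from the
empirical distribution the mass $\eta$ on which $h$ is lowest, and put that
mass on a point $y$ maximizing $h$. Now every set $\{h>u\}$ has at least its
true probability. So the mean of $h$ is at least $h(\mathbb Ef)$, a
contradiction.
\end{claimproof}

For the rest of the paper fix $\eta=\theta/120$, a large integer $A$ suitable
for this $\eta$, and $\zeta=\eta/(2A)$. Let $|x|=1$. Suppose that the good
components of $F$ are divided into groups, at most $J$ of which are
\emph{listed}, and that $Z\subseteq F$ has mass at most $\eta$. For an
unlisted group, consider the initial junctions of its arcs that have no entry
in $Z$. Let $\phi$ be the probability that a random junction is among them.
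Let $\lambda$ be the mass of the types $b$ for which the constant junction
with entry $b$ is among them. We call $(F,x)$ \emph{$J$-thin} if
$\phi\le\zeta/J$ and $\lambda\le\eta$ for every unlisted group.

\begin{claim}\label{cl:thin}
Let $(F,x)$ be $J$-thin, and let $v$ be the largest value of a listed group.
There is a template with at most $5AJ$ types and total mass one in which
every good component has value at most $\max\{v,3\theta/5\}$. In particular
$v\ge\theta$.
\end{claim}
\begin{claimproof}
Apply Claim~\ref{cl:balance} with $M=A(J+1)$ to optimal covers of the listed
groups and the indicator of $Z$. By Carath\'eodory's theorem, $y$ is an
average over at most $J+2$ extra types. Treat the samples and the extra types
as distinct types of a new template, with labels inherited from $F$. Its good
components map into good components of $F$. Those mapping into listed groups
have value at most $v$.

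Put $\eps=\theta/20$ and $m=\lceil\eps M\rceil$, and fix an unlisted group.
The probability that $m$ samples have their constant junctions among the
junctions considered above is at most $(eM\lambda/m)^m$. If $\ell=2$, the
probability that $m$ disjoint ordered pairs of samples are among them is at
most $(eM^2\phi/m)^m$. Both bases are at most $1/2$. Since $\lambda$ and
$\phi$ each sum to at most $k$ over the groups, the total failure probability
is at most $(ek/\eps)(M+1)2^{1-m}<1/2$ for large $A$.

Take a successful sample. For an unlisted group, collect the extra types, the
samples in $Z$, the samples with such a constant junction, and the ends of a
maximal matching of such pairs. This set has mass at most
$2\eta+3\eps<4\eps$ and meets every arc over the group. Giving it weight
three bounds the value by $12\eps=3\theta/5$.
\end{claimproof}

Take a sequence of templates approaching the infimum. Let each good component
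be a group by itself, and let $Z=\varnothing$. Sort the groups by decreasing
$\phi$, and pass to a subsequence on which the $i$th value converges to some
$\phi_i$ for every $i$. Since $\sum\phi_i\le k$ and $\phi_i$ is
nonincreasing, $i\phi_i\to0$. Choose $J_0\ge k/\eta$ with
$\phi_{J_0}<\zeta/(2J_0)$. List the first $J_0$ groups and the at most
$k/\eta$ groups with $\lambda>\eta$. All late members of the sequence are
then $2J_0$-thin. By Claim~\ref{cl:thin}, the infimum may be restricted to a
finite list of templates. For one template, choose an extreme cover of each
good component and minimize the largest of their weights over $x$. These are
finitely many rational linear programs, and the least optimum is $\theta$.
\qed

\section{The proof of Theorem~\ref{thm:main}}

A path of length $n$ in a support of a blow-up projects to a walk in one
component $K$. Unit weights on its arcs put load at most one on each vertex,
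so $n\le\nu(K,x)$. The same holds for a cycle, and then $K$ is $n$-good. Blow
up the template of Theorem~\ref{thm:template} with sizes
$\lfloor(n-1)x_b/\theta_a\rfloor$, taking $a=0$ for paths and
$a\equiv n\pmod6$ for cycles. This gives the lower bounds.

Since $C_{n'}^\ell$ contains $P_n^\ell$ for $n'\ge n+2$, it remains to prove
$R_q(C_n^\ell;r,s,t)\le n/\theta+O(1)$ for $n\equiv a\pmod6$, where
$\theta=\theta_a$. Suppose this fails. Then there is a sequence of colorings
on $N\le2n/\theta$ vertices, with no $C_n^\ell$ in a support, such that
$N-n/\theta\to\infty$.

We work in an ultraproduct of these colorings, with vertex set $V$;
see~\cite{ES} for this setting. A set is \emph{internal} if it is an
ultraproduct of finite sets, and theorems about finite sets hold for internal
ones. The words \emph{finite} and \emph{constant}, and the notation $O(1)$,
refer to standard numbers. Thus $N-n/\theta$ is infinite, and no support has
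an internal $C_n^\ell$. A product of infinite internal sets carries the Loeb
probability measure. It extends the standard part of the density of internal
sets, is countably additive, and satisfies Fubini's theorem. Every measurable
set has internal subsets of nearly the same measure. We also use saturation:
a countable cover of an internal set by internal sets has a finite subcover.

A \emph{mixture} of two $p$-tuples takes each coordinate from one of them. If
$\cS\subseteq A_1\times\dots\times A_p$ has density $\alpha$, repeated use of
Cauchy--Schwarz shows that
\begin{equation}\label{eq:box}
 \text{at least $\alpha^{2^p}$ of all pairs of tuples have all their
 mixtures in $\cS$.}
\end{equation}
So at least half of the members of $\cS$ have a density of at least
$(\alpha/2)^{2^p}$ of such partners. Indeed, otherwise we could
apply~\eqref{eq:box} to the remaining members.

A tuple of sets is \emph{$\eps$-regular} if its density changes by at most
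$\eps$ on passing to subsets of relative size at least $\eps$. We use the weak
regularity lemma~\cite{Chung} for finitely many sets of ordered tuples at
once. It splits all but an $\eps$ fraction of the vertices into a bounded
number of equal clusters, at least $1/\eps$ of them, with all but an $\eps$
fraction of the cluster tuples $\eps$-regular.

We first describe which paths can be joined at finite cost. States and arcs
of $V$ are defined as for templates, using distinct vertices. Two states are
\emph{disjoint} if their junctions are. For disjoint states $\xi=(T,I,i)$ and
$\xi'=(T,I',i')$, write $\xi\Rightarrow\xi'$ if every finite set disjoint from
$I$ and $I'$ is avoided by some finite path in $H_T$ from $I$ to $I'$ of
length $i'-i$ modulo six. By saturation, sets of a given finite size need
only paths of bounded length, so this relation is measurable. Choosing two
paths one after the other shows the following.
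\begin{quote}
If $\xi,\xi'$ are disjoint and $\xi\Rightarrow\xi''\Rightarrow\xi'$ for
infinitely many pairwise disjoint $\xi''$, then $\xi\Rightarrow\xi'$.
\end{quote}
A \emph{hub} is a countably infinite set of pairwise disjoint states, any two
related in both directions. Its \emph{class} consists of the states related
in both directions to every member of the hub disjoint from them. By the
displayed rule, any two disjoint states of a class are related, and two
classes with infinitely many pairwise disjoint common states coincide. So the
common states of two different classes all meet one finite set. They form a
null set in every product of infinite internal sets.

From now on we consider only the classes of positive measure. There are
countably many. Shifting the phases permutes them, and a class is \emph{good}
if the shift by $a$ fixes it. A blow-up in $V$ is \emph{coherent} if each of
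its states lies in at most one class, and the states over any one component
lie all in the same class or all in none.

\begin{claim}\label{cl:classes}
Almost every arc of $V$ starts in a class. In any finite product of infinite
internal subsets of $V$, almost every tuple that forms a blow-up with at
least $12q$ vertices of each type is coherent.
\end{claim}
\begin{claimproof}
Suppose an internal set of arcs of positive measure, with fixed $T$ and
phase, starts in no class. By Cauchy--Schwarz there is an internal set $\cS$,
of positive measure, of six-edge cycles in $H_T$ whose first arcs lie in this
set. Join two members of $\cS$ if all their mixtures lie in $\cS$. This graph
has positive density by~\eqref{eq:box}. A dense regular pair in it gives a
subset $\cS'$ of positive measure, any two of whose members are joined by a
positive proportion of all possible four-edge paths. Almost all these paths
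have disjoint members and avoid a given finite set. Writing the vertex
sequences of their members one after another gives paths in $H_T$.

Consider the initial states that extend to a positive measure of members of
$\cS'$. They have positive measure, and any two disjoint ones are related. So
they lie in a class, a contradiction.

For the second assertion, discard the null set of tuples with a state in two
classes. Divide the other blow-ups according to their template and the
classes of all their states. There are countably many possibilities. By
Fubini, for almost every tuple we can keep any one junction and choose the
other coordinates afresh, with the same data, avoiding any finite set.

Let $\xi,\xi'$ be disjoint states lying over the same hexagon. The blow-up
contains paths in both directions between them, each with at most eleven
edges. Suppose $\xi'$ lies in a class. Given a finite set to avoid, keep
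$\xi$, choose the other coordinates afresh, walk to the new $\xi'$, and
continue to the hub. The way back is found in the same manner. Hence $\xi$
lies in the same class. Any two states over one component are linked by a
sequence of such pairs.
\end{claimproof}

We next build the structures that supply long paths. A \emph{design} on
$p$-tuples is a finite list of six-edge cycles on the coordinates, each with a
starting state and a class. Cycles with the same class must be disjoint. A
tuple \emph{carries} the design if each listed cycle lies in the prescribed
support. The design \emph{fits} the tuple if, in addition, each starting state
lies in the prescribed class. The \emph{$j$-length} of the design is the total
length of its cycles with class $j$. Its \emph{$j$-excess} is its $j$-length
minus $\theta p$. Two tuples are \emph{twins} if they are disjoint and all
their mixtures carry the design. A \emph{family} is an internal set of tuples
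fitted by one design.

A \emph{stock} is an internal set $\mathcal U$ of disjoint tuples with a design
and an infinite internal \emph{core}, subject to three conditions. The design
fits the members of the core. The core has at most $\theta|\mathcal U|/4$
members. Finally, on every internal subset of $\mathcal U$ that contains all
but finitely many members of the core, the twin graph is Hamilton-connected.
The $j$-length of the stock is $|\mathcal U|$ times that of its design.

An internal set $U\subseteq V$ is \emph{$j$-sufficient} if it contains
finitely many disjoint stocks of total $j$-length at least $\theta|U|-O(1)$.
Finite sets are $j$-sufficient, and so are finite disjoint unions of
$j$-sufficient sets. We will contradict the next claim.

\begin{claim}\label{cl:join}
The set $V$ is not $j$-sufficient for any good class $j$.
\end{claim}
\begin{claimproof}
Suppose it is, and choose two end members in each core. Take a listed cycle
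with class $j$ in a stock, and a twin path with $m$ members between the two
ends. Write the vertex sequences of this cycle in the members one after
another. This gives a path of length $6(m-1)$ between its starting states in
the two ends.

Order these finitely many pairs of states cyclically, and join each to the
next by a finite path. In the last connection aim at the first state shifted
by $a$, which also lies in $j$. We can make the connections disjoint from each
other and from the rest of the end members. Delete all other members that
meet a connection.

For each listed cycle we may use a Hamilton path on any internal set between
the remaining core and the remaining stock. Each choice gives a cycle in one
support, of length $a$ modulo six. The largest length is at least
$\theta N-O(1)>n$. The smallest is at most $\theta N/4+O(1)<n$. The length
changes in steps of six, so $n$ occurs.
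\end{claimproof}

\begin{claim}\label{cl:stock}
Fix $p$ and $\beta>0$. For every sufficiently small constant $\alpha>0$ there
is $\alpha'>0$ with the following property. Let $A_1,\dots,A_p$ be disjoint
internal sets of size at least $m$, where $m$ is infinite. Let $\cS$ be a
family of density at least $\beta$ in their product. Let $\mathcal R$ be an
internal set of at most $m^p$ tuples, each having at least $\beta\prod|A_i|$
twins in $\cS$. Then there is a set $\cW$ of between $\alpha m/2$ and
$\alpha m$ disjoint members of $\cS$ such that $\cW\cup\cQ$ splits into
finitely many stocks for every internal $\cQ\subseteq\mathcal R$ consisting of
at most $\alpha'm$ tuples disjoint from each other and from $\cW$.
\end{claim}
\begin{claimproof}
Sample $M=\lfloor\alpha m\rfloor$ members of $\cS$ independently. With high
probability, a random $M$-vertex sample of a graph is at cut distance
$O(1/\sqrt{\log M})$ from that graph~\cite{BCLSV}. Apply this to the twin
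graph and use~\eqref{eq:box}. For every constant $\eps>0$, every set of
$\eps M$ samples then spans at least $c(\eps,\beta,p)M^2$ twin pairs. In
particular the independence number is $o(M)$. By Chernoff's bound, each member
of $\mathcal R$ has at least $\beta M/2$ twins in the sample. Two random
members meet with probability at most $p/(\beta m)$. So for small $\alpha$ we
can make the sample disjoint by deleting at most $\beta M/8$ members.

A graph of average degree at least $4\kappa$ has a $\kappa$-connected
subgraph~\cite{Mader}. We can therefore split all but $\beta M/8$ of the
remaining members into $c'M$-connected subgraphs, where $c'=c'(\beta,p)>0$.
Let $\cW$ be their union. Each member of $\mathcal R$ has at least
$c'\beta M/4$ twins in one subgraph, to which we assign it. Within a subgraph,
any two members are joined by $c'M/2$ internally disjoint paths with at most
$2/c'$ inner members.

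Put each member in the core with probability $\theta/8$. By Chernoff's bound,
there is a constant $c''>0$ for which we can arrange the following. Any two
members of a subgraph are joined by $c''M$ such paths through its core. Each
assigned tuple has $c''M$ twins in that core. The core has the required size.

Take $\alpha'=c''\alpha/4$. Consider a set consisting of all but finitely many
members of a core, other members of its subgraph, and assigned members of
$\cQ$. Its connectivity is at least $c''M-O(1)$, and its independence number
is at most $o(M)+\alpha'm$. A graph whose connectivity exceeds its
independence number is Hamilton-connected~\cite{CE}.
\end{claimproof}

A \emph{box} is a tuple of disjoint internal sets of the same infinite size,
its \emph{width}. A \emph{gadget} for a family $\cS$ consists of a box
$(Y_1,\dots,Y_p)$ of width $m$ and a set $W$ outside the box. The set $W$ is
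a union of at most $m$ disjoint members of $\cS$, and we require the
following.
\begin{enumerate}
\item[(G1)] The family $\cS$ has positive measure in the box, and each vertex
lies in at most a $4/m$ fraction of its members there.
\item[(G2)] For all internal $Y_i'\subseteq Y_i$ of equal size,
$W\cup\bigcup Y_i'$ is partitioned by finitely many stocks with the design of
$\cS$.
\end{enumerate}
Removing equally many vertices from each $Y_i$ is a \emph{balanced removal}.
If the design has nonnegative $j$-excess, the gadget is $j$-sufficient after
any balanced removal.

\begin{claim}\label{cl:gadget}
Fix $p$ and $\beta>0$. There is $c>0$ such that every family of density at
least $\beta$ in a box of width $m$ has a gadget of width at least $cm$
inside this box.
\end{claim}
\begin{claimproof}
By weak regularity we may assume, at the cost of a constant factor in the
width, that the box $(A_1,\dots,A_p)$ is $\eps$-regular of density
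$d\ge\beta/2$. Here $\eps$ is much smaller than all the constants below, which
depend only on $\beta$ and $p$.

For $v\in A_i$ let $e[v]$ be the tuple $e$ with its $i$th entry replaced by
$v$, and let $\cS_v=\{e\in\cS:e[v]\in\cS\}$. The average density of $\cS_v$ is
at least $d^2$. So at least $d^2m/2$ vertices $v\in A_i$ are \emph{usable},
meaning that this density is at least $d^2/2$. Call a tuple \emph{typical} if
it has at least $\beta_1m^p$ twins in $\cS$, where $\beta_1$ is a small
constant.

Let $v\in A_i$ be usable. Applying~\eqref{eq:box} to $\cS_v$ gives at least
$d^2m^p/4$ members $e\in\cS_v$ with both $e$ and $e[v]$ typical. Let $U(v)$ be
the set of vertices that are the $i$th entry of at least $d^2m^{p-1}/8$ of
them. Then $|U(v)|\ge d^2m/8$. For usable $v_1\in A_1,\dots,v_p\in A_p$, the
family has density at least $d/2$ in $\prod U(v_i)$. At least half of these
members are typical, again by~\eqref{eq:box}.

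Say that an array with rows $e^1,\dots,e^p\in\cS$ \emph{absorbs}
$(v_1,\dots,v_p)$ if all $e^i$, all $e^i[v_i]$ and the diagonal
$(e^1_1,\dots,e^p_p)$ are typical. Such an array splits into typical tuples
both with and without the vertices $v_i$. We have shown that every usable
tuple is absorbed by a constant proportion $\beta_2$ of all arrays.

Apply Claim~\ref{cl:stock} to the typical tuples, with $\alpha\ll\beta_2$.
Choose $\alpha''m$ random arrays, where $\alpha''\ll\alpha',\beta_2$. Discard
those that repeat a vertex, meet $\cW$ or another array, or absorb nothing.
By Chernoff's and Markov's inequalities we can arrange that every usable tuple
keeps at least $\beta_2\alpha''m/2$ absorbing arrays. Let $W$ consist of the
vertices of $\cW$ and of these arrays. Choose sets $Y_i$ of
$\lfloor d^2m/4\rfloor$ usable vertices outside $W$. By regularity, deleting
$\lceil\eps m\rceil$ vertices of largest degree from each gives (G1).

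For (G2), use Claim~\ref{cl:stock} with $\mathcal R=\varnothing$ to remove
stocks from the sets $Y_i'$ while they have at least $\eps m$ vertices. This
takes finitely many steps. Group the remaining vertices into tuples and absorb
them by distinct arrays. The arrays and these tuples now form at most
$(p+1)\alpha''m\le\alpha'm$ typical tuples, which we add to $\cW$.
\end{claimproof}

Call a box of width $m$ \emph{$\eps$-dense} for $\cS$ if the density of $\cS$
is bounded below by a positive constant in all sub-boxes of width at least
$\eps m$. A family of density at least $\beta$ in a product of disjoint sets
of size at least $m$ has an $\eps$-dense box of width at least
$c(p,\beta,\eps)m$. To see this, pass to random subsets of size $m$ and apply
weak regularity. Repeated use of Claim~\ref{cl:gadget} covers all but an
$\eps$ fraction of each part of an $\eps$-dense box by finitely many gadgets.
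Their widths are constant fractions of its width. The projection of an
$\eps$-dense box to some of its coordinates is $\eps$-dense for the projected
family.

The boxes will come from the following form of linear programming duality.

\begin{claim}\label{cl:dual}
Let $X$ be an infinite internal set. For finitely many $i$, let
$\cT_i\subseteq X^{p_i}$ be measurable and let $v_i>0$ be a constant. One of
the following holds.
\begin{enumerate}
\item[(a)] There is a bounded measurable function $u$ on $X$, of mean at most
one, whose sum over almost every tuple of $\cT_i$ is at least $v_i$ for each
$i$.
\item[(b)] There are constants $c,\beta>0$ and finitely many disjoint boxes in
$X$ with the following properties. Each box, of width $m$, has an index $i$
and a number $m'<m$, where $m-m'$ is at least a constant fraction of $|X|$.
The set $\cT_i$ has measure at least $\beta$ in every sub-box of width at
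least $m-m'$. The sum of $m'v_i$ over the boxes is at least $(1+c)|X|$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Given $\eps>0$, replace each $\cT_i$ by an internal subset, losing measure at
most $\eps$. Take an $\eps/2$-regular partition into $M$ clusters of size
$m_0$. Put nonnegative weights on the tuples of distinct clusters that are
regular with density at least $\eps$ for some $\cT_i$. Allow total weight at
most one at each cluster, and maximize the sum of the weights multiplied by
the corresponding $v_i$.

Suppose the optimum is at most $(1+\sqrt\eps)M$ for arbitrarily small $\eps$.
The dual solutions give functions $u_\eps$ with values in $[0,\max v_i]$ and
mean at most $1+\sqrt\eps$. They violate the inequalities in (a) only on sets
of measure $O(\eps)$. A weak limit in $L^2$ satisfies (a), since the
constraints are linear.

Otherwise fix a small $\eps$ with a larger optimum. A basic optimal solution
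has at most $M$ positive weights. For each weight $f>2\eps$ take a box of
width $m=\lfloor fm_0\rfloor$ in its clusters, and put
$m'=m-\lceil\eps m_0\rceil$. The sum in (b) is at least
$(1+\sqrt\eps-O(\eps))|X|$.
\end{claimproof}

We now keep track of the classes that can still contain the cycle. A
\emph{marked template} has a class, or no mark, on each component, and a good
component may be marked only by a good class. A coherent blow-up determines a
marked template. An \emph{extension} adds new types and keeps the labels and
marks of the old arcs. Let $K_j$ be the union of the components marked $j$,
and put
\[
 g_j(x)=\nu(K_j,x)-\theta|x|.
\]
Let $\Lambda$ be a finite set of good classes and let $\rho>0$. A marked
template with a positive integer mass vector $x$ is a
\emph{$(\Lambda,\rho)$-seed} if the following hold.
\begin{enumerate}
\item[(S1)] For every $j\in\Lambda$, the vector $x$ realizes $K_j$ and
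$g_j(x)\ge0$.
\item[(S2)] For every extension and every mass vector $y$ on its new types
with $|y|\le\rho|x|$, some $j\in\Lambda$ has $g_j(x+y)\ge0$.
\end{enumerate}
The \emph{shape} of a marked template records its labels and its marks from
$\Lambda$. There are finitely many shapes with a given number of types.

Adding mass $y'$ on new types raises $g_j$ by at most $3|y'|$, since a cover
extends with weight three. So one seed produces others. Take an extension of
a $(\Lambda,\rho)$-seed and a rational $y$ with $|y|\le\rho|x|/2$. Put
$\Lambda^+=\{j\in\Lambda:g_j(x+y)\ge0\}$ and delete the types of mass zero.
Then a multiple of $x+y$ gives a $(\Lambda^+,\rho^+)$-seed, where $\rho^+$
depends only on $\rho$, the shape and the masses. We call it the
\emph{derived seed}.

We need two facts from convexity. First, fix a shape whose masses are a
rational linear function of a vector $y\ge0$. Let
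$\sigma(y)\in\{-,0,+\}^\Lambda$ be the vector of signs of the $g_j$. As
$\theta$ is rational, the nonzero vectors $y$ split into finitely many
\emph{cells}. These are relatively open rational polyhedral cones on which
$\sigma$ is constant. For each cell we fix integer \emph{generators} of its
closure and an integer \emph{representative} $y^*$ in the cell. We scale them
so that their masses realize every $K_j$ with $j\in\Lambda$. Each point of the
cell is a positive multiple of $y^*$ plus a nonnegative combination of
generators. Hence, for any vector $\bar u$,
\begin{equation}\label{eq:cell}
\begin{gathered}
 \text{if $\bar u\cdot y\ge|y|$ on the generators and
 $\bar u\cdot y^*>|y^*|$,}\\
 \text{then $\bar u\cdot y>|y|$ on the whole cell.}
\end{gathered}
\end{equation}

Second, let $u$ be a bounded measurable map to $\mathbb R^d$. Its mean lies in
the relative interior of the convex hull of its essential range. By Steinitz's
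theorem, any point $y$ of that relative interior is in the relative interior
of the convex hull of at most $2d$ points of the range, with the same affine
hull. Take preimages of small neighborhoods of these points in the range. We
get $2d$ sets of positive measure, which we say \emph{surround} $y$. Choose a
finite average of $u$ on each of them in any way. The convex hull of these
averages contains $y$ and a fixed neighborhood of $y$ in the affine hull.

Fix $\Lambda$, $\rho$, a shape and $x$. A \emph{$C$-pool} $\cY$ for these data
is a finite set of disjoint gadgets whose widths have finite ratios. The
members of their families must be coherent blow-ups, with sizes $Cx$, of seeds
with these data. Their designs must have $j$-excess $Cg_j(x)$ for
$j\in\Lambda$. Write $|\cY|$ for the sum of the widths and $V(\cY)$ for the
vertex set. The next claim is the main step of the proof.

\begin{claim}\label{cl:absorb}
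For all such data and every sufficiently large $C$ there is $\delta>0$ with
the following property. If $\cY$ is a $C$-pool and $X$ is an internal set
outside $V(\cY)$ with $|X|\le\delta|\cY|$, then $V(\cY)\cup X$ is
$j$-sufficient for some $j\in\Lambda$.
\end{claim}
\begin{claimproof}
If some $j\in\Lambda$ has $g_j(x)>0$, the excess of the pool pays for $X$ when
$\delta$ is small. So assume that $g_j(x)=0$ for all $j\in\Lambda$, and use
induction on $|\Lambda|$. By (S2), $\Lambda$ is nonempty.

Put $B=\lceil2/\rho\rceil$. For a vector $y$ on the new types of an extension,
use the masses $x_y=B|y|x+y$. By (S2), $\sigma(y)$ has a nonnegative entry.
Call it \emph{neutral} if it is zero and \emph{decisive} otherwise. In the
decisive case the claim is already known for the derived seed, because either
some sign is positive or $\Lambda^+$ is smaller than $\Lambda$.

Let $d=3^{|\Lambda|}$, and take the cells of all shapes with $2d$ new types.
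Ignore those whose signs are all negative, and let $h_1$ be the number of the
others. Replace the representatives by large multiples, so that the claim
applies, with a common constant $\delta^+$, to pools of blow-ups with sizes
$x_{y^*}$ in every decisive cell. Let $h_0\ge12q$ bound $|y|$ for all
generators and representatives. We take $C$ large enough for the two uses of
Ramsey's theorem below, whose other parameters do not depend on $C$. We choose
$\delta$ last.

Choose a gadget of $\cY$ with probability proportional to its width, and then
a uniform member of its family in its box. Call this distribution $\pi$. By
(G1), each vertex is chosen with probability at most $4/|\cY|$.

We cover $X$ in stages and keep the name $X$ for what is left. Between stages,
all other vertices of the original set lie in finitely many stocks and
gadgets, the latter after balanced removals. All their designs have
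nonnegative excess in every class of $\Lambda$. So we are done if $X$ becomes
finite.

\medskip\noindent
\emph{A single step.} Let $e$ be a member of the pool and let $z$ be a
nonempty tuple of at most $h_0$ vertices of $X$. Call $(e,z)$ a
\emph{$\sigma$-filler} if it is fitted by a design with nonnegative $j$-excess
whenever $\sigma_j\ne-$. Call it an \emph{anchor} for a cell if $z$ and part
of $e$ form a coherent blow-up of the shape of that cell with sizes
$x_{y^*}$, where $z$ supplies the new types. The rest of $e$ is then a blow-up
whose sizes are a multiple of $x$, and it has excess zero.

Put $\delta'=\min\{1/2,\delta^+/(4h_1)\}$, and let $\kappa>0$ be a small
constant. For each $\sigma$ apply Claim~\ref{cl:dual} to the following sets.
For each length, take the tuples $z$ that form a $\sigma$-filler with
$\pi$-probability at least $\kappa$, with value equal to that length. For each
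cell with sign vector $\sigma$, take the tuples that form an anchor for it
with $\pi$-probability at least $\kappa$, with value $|y^*|+\delta'$.

Suppose (a) holds for every $\sigma$, with functions $u_\sigma$. Take $2d$
sets surrounding the mean of $u=(u_\sigma)_\sigma$. Choose a large finite
number of random vertices in each, and choose $e$ according to $\pi$. The
product form of Ramsey's theorem gives a blow-up of an extension, with $h_0$
vertices from each of the $2d$ sets and a part of $e$ with sizes $Bh_0x$. It
is almost surely coherent. For almost every choice of the vertices in $X$, one
selection of them and one shape occur with $\pi$-probability at least
$\kappa$, provided $\kappa$ is small enough.

Fix such a choice for which all subtuples satisfy the inequalities in (a). Let
$\bar u_\sigma$ record the average of $u_\sigma$ on each new type. Consider a
cell of this shape with sign vector $\sigma$. Subtuples whose sizes are its
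generators give $\sigma$-fillers, and those with sizes $y^*$ give anchors.
Averaging their inequalities and using~\eqref{eq:cell}, we get
$\bar u_{\sigma(y)}\cdot y>|y|$ for all $y\ne0$. But our sets surround the
mean, so some $y$ with $|y|=1$ has $\bar u_\sigma\cdot y\le1$ for all
$\sigma$. This is a contradiction.

Hence (b) holds for some $\sigma$. Each pair $(e,z)$ uses one member of the
pool and at least one vertex of $X$. So for small $\delta$, the vertices used
in all steps together meet a set of $\pi$-measure at most $\kappa/4$. Our
other uses of the pool will also stay below this bound. In every sub-box
allowed by (b), the fillers or anchors avoiding the used vertices therefore
have measure at least $\beta\kappa/2$.

Approximate the fillers and anchors from inside by finitely many families.
Choose each family to involve one gadget of $\cY$ and, for anchors, one choice
of coordinates. For any $\eps>0$ we can now repeatedly remove $\eps$-dense
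boxes for these families, of widths at least a constant fraction of $|X|$. We
stop in a box from (b) when $m'$ vertices of each part are covered. If $m^*$
is the total width of the anchor boxes, at most $\delta'm^*-c|X|$ vertices of
$X$ remain. Take $\eps\le1/2$ so small that an $\eps$ fraction of all our
boxes has at most $c|X|$ vertices.

If $\sigma$ is decisive, project each anchor box to its blow-up of the
extension and to the rest of $e$. Cover these projections and the filler boxes
by gadgets. At most $\delta'm^*$ vertices are left. The most frequent cell
gives a pool for its derived seed, of size at least $m^*/(4h_1)$. Apply the
claim to this pool and the leftover. All other designs have nonnegative excess
in every class of $\Lambda^+$, so we are done.

If $\sigma$ is neutral, cover the boxes by gadgets without projecting, and
return the unused vertices to where they came from. This at least halves $X$.
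The parts of one new gadget that came from $X$ form a box with at most $h_0$
parts, which we call a \emph{reserve}. Its width is a constant fraction of the
size of $X$ before the step. We may later remove equally many vertices from
each part of a reserve. To keep its gadget balanced, we return that many
vertices from each of its other parts to $\cY$.

We may thus assume that every step is neutral and that $X$ stays infinite.
Finitely many steps then make $|X|$ smaller than any given constant fraction
of any width already present.

\medskip\noindent
\emph{Comparing reserves.} For $h\le h_0$ consider all shapes with $h$ new
types, and the all-one vector $\mathbf1$. Choose $D\ge12q$ so that
$Dx_{\mathbf1}$ always realizes every $K_j$ with $j\in\Lambda$. Choose it also
so that the claim applies, with a common constant $\delta^*$, to pools of
blow-ups with these sizes whenever $\sigma(\mathbf1)$ is decisive. Let $G$ be
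a multiple of $h_0!$ with $\delta^*(G-h_0)\ge4(h_0^2D+2)$, and put $L=GD$.

A \emph{ladder} consists of a sequence of $h$-tuples, its \emph{columns}, and
a member $e$ of the pool. It is \emph{homogeneous} if $e$ contains a blow-up
$P$ with sizes $GBhDx$ such that, for every permutation $\psi$ of $[h]$, there
is a shape $F_\psi$ with the following property. Take any $hD$ columns and
divide them in order into $h$ groups of $D$. From the columns of group $i$
take the entries in position $\psi(i)$. These $h$ sets, as new types, form
with $P$ a coherent blow-up of shape $F_\psi$. The \emph{pattern} records the
coordinates of $P$ and the shapes $F_\psi$.

There is a constant $L'$ such that, for almost all choices of $e$ and of
columns from $L'$ different reserves with $h$ parts, some $L+1$ columns form a
homogeneous ladder with $e$. Indeed, first choose $P$ by the product Ramsey
theorem, so that labels do not distinguish vertices of $P$ of the same type.
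Then apply Ramsey's theorem to the columns. This makes the label of a $q$-set
meeting each column at most once depend only on the positions, their order and
the types in $P$. The sets above are now blow-ups, and they are almost surely
coherent. Another application fixes their shapes. The number of colors in the
last two applications is independent of $L'$ and $C$.

Call a pattern \emph{neutral} if $\sigma(\mathbf1)=0$ for every $F_\psi$. A
ladder with $L$ columns and a neutral pattern is fitted by a design of excess
zero in all classes of $\Lambda$. To obtain it, divide the columns into $G$
consecutive groups of $D$, and the groups into runs of $h$. In each run, the
$h$ cyclic permutations partition the vertices into $h$ selections as above.
Give each selection its own part of $P$ with sizes $BhDx$, and use the rest of
$e$ separately. Each cycle of this design meets each column at most once. If
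the ladder extends homogeneously by one more column, it still carries the
design when that column replaces its last one.

Let $\beta>0$ be the reciprocal of the number of choices of a pattern and of
$L+1$ indices out of $L'$. First make $|X|$ a very small fraction of every
width in $\cY$. Then fix a gadget of $\cY$ in which at least half of the
members are still unused. From now on a random ladder has $e$ uniform among
those members and its columns uniform in specified reserves. We keep the
probability that a random ladder meets a used vertex below $\beta/10$. For the
steps above this follows from the smallness of $X$. The bounded number of
other operations below use arbitrarily small fractions of the parts involved.

We record $h_0L'$ reserves one after another. After recording one, we perform
the following operation for each neutral pattern and each sequence of $L$
recorded reserves with $h$ parts, taken in order of creation. Choose a family
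$\cS$ of homogeneous ladders with this pattern, omitting probability at most
$\beta/10$. For $z\in X^h$ with distinct entries, let $\cS_z$ consist of the
members of $\cS$ that still carry the design when $z$ replaces their last
column. Call $z$ \emph{absorbable} if $\cS_z$ has probability at least
$\beta/2$. We shrink $X$ sufficiently and then cover a maximal disjoint set of
absorbable tuples, as follows.

For absorbable $z$, the unused members of $\cS_z$ have density at least a
fixed positive constant in the product of the parts. By~\eqref{eq:box}, half
of them have a constant density of partners with all mixtures among these
members. Choose one of them for each $z$ in our maximal set, and replace its
last column by $z$. Since $X$ is small, we can make the resulting tuples
disjoint. Call their set $\cQ$. Each is a twin of all the partners disjoint
from it, because every cycle of the design uses at most one coordinate of the
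last column.

Discard the members of $\cS$ that meet $\cQ$ or a used vertex, and apply
Claim~\ref{cl:stock} with $\mathcal R=\cQ$ and a small $\alpha$. Its constant
$\alpha'$ does not depend on $X$, so we may assume that $X$ was made small
enough for it. The resulting stocks have excess zero, cover our maximal set,
and use the reserves and the pool in a balanced way. No absorbable tuple
remains in $X$.

At the end, $L'$ of the recorded reserves have the same number $h$ of parts.
Some $L+1$ of them give a homogeneous ladder of one pattern with probability
at least $\beta$. Suppose this pattern is neutral, and take the family $\cS$
chosen for it and the first $L$ of these reserves. By averaging, some column
$z$ of the last reserve has $\cS_z$ of probability at least $9\beta/10$. That
reserve was taken from $X$ after the operation for $\cS$. This contradicts
maximality.

Hence some $F_\psi$ is decisive. Omit the last column. For any $\eps>0$, the
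unused ladders with this pattern have an $\eps$-dense box whose width $m$ is a
constant fraction of the smallest reserve involved. By shrinking $X$
beforehand, we may assume that $|X|\le m$. Divide the $L$ columns into $G$
consecutive groups of $D$. For $0\le i\le G-h$, select position $\psi(b)$ from
group $i+b$ for each $b\in[h]$, and add a separate part of $P$ with sizes
$BhDx$. These are $G-h+1$ disjoint blow-ups of the same shape $F_\psi$. They
miss only $h(h-1)D$ coordinates of the columns.

Remove the box from the reserves and the pool. Project it to each of these
blow-ups and to the rest of $e$, and cover the projections by gadgets. For
small $\eps$ we get a pool of size at least $(G-h)m/4$ for the derived seed.
At most $(h^2D+2)m$ vertices are left, including $X$. By the choice of $G$,
the claim applies to this pool and finishes the proof.
\end{claimproof}

It remains to find a first pool. There may be infinitely many classes, and
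Claim~\ref{cl:thin} will reduce them to finitely many. For this we must
control the junctions inside a single type. A junction \emph{belongs} to a
class if one of its states does.

\begin{claim}\label{cl:loops}
There are a finite set $\Lambda_0$ of classes and a set $V'\subseteq V$ of
measure greater than $1-\eta/8$ with the following property. Let
$U\subseteq V'$ have positive measure, let $\Phi$ be a finite set of classes
disjoint from $\Lambda_0$, and let $L$ be finite. Then a positive measure of
the tuples in $U^L$ contain no junction belonging to a class of $\Phi$.
\end{claim}
\begin{claimproof}
We show that every set of positive measure has a subset of positive measure
with this property, for some finite $\Lambda_0$. Otherwise we can successively
choose nested sets $U_1\supseteq\dots\supseteq U_{k+1}$ of positive measure,
disjoint finite sets $\Phi_i$ of classes, and integers $L_i$. They are chosen
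so that almost every $L_i$-tuple in $U_i$ has a junction belonging to a class
of $\Phi_i$.

Take a long random tuple in $U_{k+1}$. Color each $\ell$-subset by the set of
indices $i$ for which one of its orderings belongs to a class of $\Phi_i$. On
a monochromatic set of size $\max L_i$, the color contains all $k+1$ indices.
But an $\ell$-set has at most $k$ states, and almost surely each lies in at
most one class. This is a contradiction.

So countably many sets with the property cover almost all of $V$. Take the
union of finitely many of them, and the union of their sets $\Lambda_0$.
\end{claimproof}

Number the classes so that the measures $\phi_j$ of their sets of junctions
are nonincreasing. As $\sum\phi_j\le k$, we can choose $J\ge1$ with
$\Lambda_0\subseteq[J]$ and $\phi_j<\zeta/(4J)$ for all $j>J$. Let $\Lambda$
consist of the good classes in $[J]$.

Consider a template with all components marked and with $|x|=1$. Call it
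\emph{spread} if there is a set $Z$ of mass less than $\eta/2$ such that, for
each $j>J$, the arcs marked $j$ have $\phi<\zeta/J$ and $\lambda<\eta$. Here
$\phi$ and $\lambda$ are defined as before Claim~\ref{cl:thin}. Scalar
multiples of such $x$ are also called spread.

A spread template satisfies (S2) for $\Lambda$ with $\rho=\eta/2$. Indeed, in
an extension, add the new types to $Z$ and group the good components by their
marks. Let each unmarked good component be a group by itself; all its arcs
meet $Z$. List the groups with marks in $\Lambda$. After normalization the
extension is $J$-thin, so Claim~\ref{cl:thin} applies. As with derived seeds,
a rational spread vector therefore gives a seed for the classes of $\Lambda$
with $g_j\ge0$.

Put $d=3^{|\Lambda|}$ and fix a large finite $M$. Consider the templates with
$M+2d$ types and all components marked. In their shapes, record also the marks
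from $[J]$ and which other components have equal marks. There are still
finitely many shapes. Take their cells, now with $x=y$, and keep those that
contain a spread vector. Being spread is an open condition, so we can choose
spread representatives. Replace them by multiples large enough for
Claim~\ref{cl:absorb}.

A tuple in $V$ is an \emph{anchor} for a cell if it is a coherent blow-up of
its shape with sizes $y^*$. It is a \emph{$\sigma$-filler} if its length is at
most that of the longest generator and it is fitted by a design with
nonnegative $j$-excess whenever $\sigma_j\ne-$. For each $\sigma$ apply
Claim~\ref{cl:dual} with $X=V$. Give each $\sigma$-filler its length as its
value. Give each anchor for a cell with sign vector $\sigma$ its length plus a
small constant $\delta'$.

Suppose (b) holds for some $\sigma$. As in the single step above, we obtain
gadgets of fillers and anchors. The anchors of one cell form a pool, and the
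leftover is at most a constant times $\delta'$ times its size. For small
$\delta'$, Claim~\ref{cl:absorb} shows that $V$ is $j$-sufficient for some
$j\in\Lambda$ with $\sigma_j\ne-$. This contradicts Claim~\ref{cl:join}. So
(a) holds for every $\sigma$. Let $u=(u_\sigma)_\sigma$.

Choose $z_1,\dots,z_M\in V$ at random. For large $M$, the following three
events hold together with positive probability.
\begin{enumerate}
\item[(i)] At most $\eta M/4$ of these vertices lie outside $V'$.
\item[(ii)] For every $j>J$, fewer than $\zeta M^\ell/(2J)$ of their junctions
belong to $j$.
\item[(iii)] The conclusion of Claim~\ref{cl:balance} holds for $u$, with
$\eta/16$ in place of $\eta$.
\end{enumerate}
For (ii), apply Chebyshev's inequality to finitely many classes and Markov's
inequality to the sum over the rest, whose total measure is as small as we
wish.

Fix a point in the support of the law of $(u(z_1),\dots,u(z_M))$ conditioned
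on these events. It satisfies (iii), which is a closed condition. Multiply the
representation in (iii) by $1-\eta/16$ and add $\eta/16$ times the mean of
$u$. The sample masses stay at most $1/M$. The remaining mass is at most
$\eta/8$, and it sits at a point in the relative interior of the convex hull
of the essential range. Take $2d$ sets surrounding that point, as $2d$ further
coordinates. Restrict each $u(z_i)$ to a small neighborhood of its fixed
value, and fix which $z_i$ lie in $V'$.

We obtain a set $\cS_0\subseteq V^{M+2d}$ of positive measure whose members
satisfy (i) and (ii). It has the following further property. Take any finite
average of $u$ over possible values of each coordinate. Then these averages
have a convex combination equal to the mean of $u$, with coefficients at most
$1/M$ on the first $M$ coordinates and total at most $\eta/8$ on the others.

Replace the coordinates one at a time by long finite tuples, keeping every
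transversal in $\cS_0$. By Fubini's theorem, the configurations keep positive
measure. After each replacement, restrict to configurations in which the
junctions of the new tuple belong to one fixed finite set of classes. This is
possible by countable additivity. For each of the first $M$ coordinates that
lies in $V'$, use Claim~\ref{cl:loops} to avoid all classes $j>J$ met by the
earlier tuples.

Choose a configuration outside the null sets of Claim~\ref{cl:classes} and of
(a). The product Ramsey theorem gives a large coherent blow-up inside it, with
$M+2d$ types and all components marked. Let $\bar u_\sigma$ record the
averages of $u_\sigma$ on the types. The masses $x$ described above have
$|x|=1$ and $\bar u_\sigma\cdot x\le1$ for all $\sigma$.

Let $Z$ consist of the last $2d$ types and the types outside $V'$. Its mass is
at most $3\eta/8$. For $j>J$, at most one type outside $Z$ has its constant
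junction in an arc marked $j$, so $\lambda\le1/M$. By (ii),
$\phi\le\zeta/(2J)+1/M$. Hence $x$ is spread for large $M$, and its cell is
one of those we kept. Average the inequalities in (a) over the subtuples whose
sizes are the generators and the representative of this cell.
By~\eqref{eq:cell} we get $\bar u_{\sigma(x)}\cdot x>1$. This contradiction
proves the upper bound.
\qed

\end{document}
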